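# Exact Efimov physics under two-body dissipation: termination, survival and revival of the trimer tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-body loss makes the scattering length complex and is expected to cut off the infinite tower of Efimov trimers. We determine when it does so, for arbitrary masses and zero total angular momentum, directly from the zero-range three-body equations. If at most one pair is resonant, any loss opens a gap at the three-atom threshold, which also excludes trimers with positive real energy. If two pairs are resonant and the third is lossy, an infinite tower of normalizable trimers can survive, and we obtain its complex energies in closed form at any dissipation strength. For Cs-Cs-Li it survives arbitrary Cs-Cs loss. For equal masses it disappears and revives log-periodically as the loss grows.

## I. Introduction

Three particles with resonant interactions form an infinite geometric tower of bound states [1–3]. In cold atoms the interaction can also be made dissipative, for instance by coupling a pair to a decaying molecular level. The loss is then described by a complex scattering length $a$ [4,5].

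Zhou and Cui [4] showed that ${\rm Im}(1/a)$ is proportional to the molecular decay rate. Using the Born-Oppenheimer and adiabatic hyperspherical approximations, they found that loss removes the trimers one by one and breaks the discrete scaling at fixed $a$. They counted only states with ${\rm Re}\,E<0$. Sun, Liu and Shi [6] solved the Cs-Cs-Li problem numerically and found that trimers stay normalizable well into ${\rm Re}\,E>0$. Crossing ${\rm Re}\,E=0$ therefore does not show that a trimer is gone.

Analytic spectra are known for other kinds of dissipation. Three-body loss at unitarity rotates the tower until it reaches the positive energy axis [7], and a complex $1/r^2$ potential truncates it [8]. Without loss, two resonant pairs and a finite third scattering length give two Efimov regimes [9,10], whose shallow states become resonances when the third pair binds [11].

In this work we classify the Efimov effect under two-body dissipation, with no adiabatic approximation and no restriction on ${\rm Re}\,E$. We prove that the tower terminates whenever some pair is lossy and at most one is resonant. This includes both systems of Refs. [4,6]. The only remaining case is one lossy pair with two resonant ones. There we solve for the shallow spectrum and find that dissipation need not destroy either the tower or its discrete scaling. The method builds on the zero-energy solution of Gogolin, Mora and Egger [12], to which we add a controlled passage to complex energies.

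Section II sets up the equations. Section III proves the termination of the tower, Section IV treats the surviving tower, and Section V concludes.

## II. Three-body equation under two-body dissipation

### A. Model

We set $\hbar=1$. Pair $i$ is the pair that does not contain particle $i$, with reduced mass $\mu_i$ and scattering length $a_i$. Define

$$\alpha_i=\frac{\sqrt{\mu_3/\mu_i}}{a_i},\qquad E=-\frac{\kappa^2}{2\mu_3},\qquad \sin\omega_{ij}=\sqrt{\frac{m_im_j}{(m_i+m_k)(m_j+m_k)}},$$

where $k\neq i,j$. Each pair is *resonant* ($\alpha_i=0$), *lossy* (${\rm Im}\,\alpha_i>0$), or lossless without a shallow dimer ($\alpha_i<0$).

At zero total angular momentum the Skorniakov–Ter-Martirosian equations [13] read

$$\big(\sqrt{p^2+\kappa^2}-\alpha_i\big)f_i(p)=\sum_{j\ne i}\int_0^\infty\!\frac{dq\,f_j(q)}{\pi\sin2\omega_{ij}}\ln\frac{p^2+q^2+2pq\sin\omega_{ij}+\kappa^2\cos^2\omega_{ij}}{p^2+q^2-2pq\sin\omega_{ij}+\kappa^2\cos^2\omega_{ij}}.\tag{1}$$

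Here $p$ is the mass-scaled spectator momentum and $f_i/p$ is the spectator amplitude. Identical bosons correspond to symmetric solutions.

A *trimer* is a nonzero solution with ${\rm Re}\,\kappa>0$ for which $\phi_i=\sqrt{p^2+\kappa^2}\,f_i$ is bounded and obeys the three-body condition [2,13]

$$\phi_i\propto\sin[s_0\ln(2p/\kappa_*)]\quad(p\to\infty),\qquad \kappa_*=|\kappa_*|e^{i\eta_*/s_0}.\tag{2}$$

The exponent $s_0$ is defined below, and $\eta_*\ge0$ allows for three-body loss. The wave function of a trimer is normalizable, because each Faddeev component has squared norm at most a constant times $\int dp\,|f_i|^2/\sqrt{p^2+|\kappa|^2}$.

Following Refs. [12,14], put $p=\kappa\sinh u$, $q=\kappa\sinh v$, and extend $\phi_i$ as an odd function. The numerator in Eq. (1) factorizes as $\kappa^2[\cosh(u+v)-\sin\omega][\cosh(u-v)+\sin\omega]$, and the denominator factorizes with the sign of $\sin\omega$ reversed. Hence

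$$\chi_i\equiv\frac{\phi_i}{\tau_i}=\sum_{j\ne i}\int dv\,K_{ij}(u-v)\phi_j(v),\qquad \tau_i=\frac{\kappa\cosh u}{\kappa\cosh u-\alpha_i}.\tag{3}$$

The kernel and its Fourier transform $\hat K(s)=\int du\,e^{-isu}K(u)$ are

$$K_{ij}(u)=\frac{1}{\pi\sin2\omega_{ij}}\ln\frac{\cosh u+\sin\omega_{ij}}{\cosh u-\sin\omega_{ij}},\qquad \hat K_{ij}(s)=\frac{2\sinh\omega_{ij}s}{s\,\sin2\omega_{ij}\cosh(\pi s/2)},\tag{4}$$

with $K_{ii}=0$.

Each off-diagonal $\hat K_{ij}$ is positive, exceeds 1 at $s=0$, and decays exponentially. Its derivative is negative for $s>0$, since $\coth y-1/y<\tanh y$. The matrix $\hat K$ has zero trace and positive determinant, so it has exactly one positive eigenvalue. By the Perron–Frobenius theorem this eigenvalue exceeds every entry, has a positive eigenvector, and decreases for $s>0$.

Let $\Lambda=1-\hat K$, and let $\Lambda'$ be its block with indices 1 and 2. It follows that:

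- The only real zeros of $\det\Lambda$ are the simple zeros $\pm s_0$, with a positive null vector $\mathbf w$.
- The only real zeros of $\det\Lambda'=1-\hat K_{12}^2$ are the simple zeros $\pm s_1$, and $0<s_1<s_0$.

These are the Efimov exponents for three and for two resonant pairs.

Fix $0<\delta\le1/4$ so small that the two determinants have no other zeros in $\Sigma=\{|{\rm Im}\,s|\le\delta(3+|{\rm Re}\,s|)\}$. This is possible because $\hat K$ is analytic and decays in $\Sigma$. Below, $C$ denotes constants independent of $\kappa$.

### B. Integration path

Let $\vartheta=\arg\kappa$. Real momenta correspond to the path ${\rm Im}\,u=-\arctan(\tan\vartheta\,\tanh{\rm Re}\,u)$, which degenerates as $|\vartheta|\to\pi/2$. We replace it by the odd path $\mathcal C_\vartheta$ given for $t\geq0$ by

$$u=t-i\vartheta\min(t/T,1),\qquad T=\pi/\delta .$$

For small $|\kappa|$ this replacement is exact, for two reasons.

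First, no pole of $\tau_i$ lies between the two paths. Where ${\rm Re}\,u\le\frac12\ln(1/|\kappa|)$ we have $|\kappa\cosh u|\le|\kappa|^{1/2}$. Further out, $\arg(\kappa\cosh u)=O(|\kappa|)$, whereas a nonzero $\alpha_i$ is never positive.

Second, $K_{ij}(u)$ is singular only on the imaginary axis, at $|u|\ge\pi/2-\omega_{ij}$. If the path is a graph over ${\rm Re}\,u$, Eq. (3) therefore continues a bounded solution analytically by a fixed vertical distance. Cauchy's theorem moves the path by that distance, and finitely many such steps connect the two paths in either direction. Condition (2) is preserved because the paths merge at infinity.

On $\mathcal C_\vartheta$ we use the real coordinate $x=t+x_0$, with $x_0=\ln(|\kappa|/2)$, and set functions to zero for $x<x_0$. For $t\ge T$ one has $u=x-\ln(\kappa/2)$ and $\kappa\cosh u=e^x+\kappa e^{-u}/2$. For $\alpha_i\neq0$ this gives, uniformly in $|\vartheta|\le\pi/2$,

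$$|\tau_i|\le C\min(1,e^x),\qquad \Big|\tau_i-\frac1{1-\alpha_ie^{-x}}\Big|\le C|\kappa|e^{-t}\quad(t\ge T).\tag{5}$$

Along the path, $K(u-v)$ and its derivative are $O(e^{-|{\rm Re}(u-v)|})$. At $\kappa=0$, Eq. (3) becomes

$$\phi-K*\phi={\rm diag}(\alpha_ie^{-x})\,\phi,\qquad x\in\mathbb R.\tag{6}$$

We also need the kernels

$$F(u)=\int_{\mathbb R-i\delta}\frac{ds}{2\pi}\,e^{isu}\hat F(s),$$

where $\hat F$ decays exponentially in $\Sigma$ and has only simple real poles there. Moving the $s$ contour to the lower or upper edge of $\Sigma$ continues $F$ to $|{\rm Im}\,u|\le\delta|{\rm Re}\,u|$ and gives

$$F(u)=O(e^{-3\delta|{\rm Re}\,u|})+\begin{cases}0,&{\rm Re}\,u<0,\\ i\sum{\rm Res}\,[e^{isu}\hat F(s)],&{\rm Re}\,u\ge0.\end{cases}\tag{7}$$

The convolution of $K$ and $F$ along $\mathcal C_\vartheta$ is the kernel of $\hat K\hat F$, just as on the real axis. Indeed, both sides are analytic in $\vartheta$ for $|\vartheta|\le\pi/2$, and for imaginary $\vartheta$ the path is the real axis. This device comes from analysis on Lipschitz curves [15].

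### C. Short-distance behavior

Let $\phi$ solve Eq. (3) or Eq. (6) with finite norm $\|\phi\|=\|e^{-2\delta|x|}\phi\|_{L^2}$. The equation and the Cauchy–Schwarz inequality give $|\phi|\le Ce^{2\delta|x|}\|\phi\|$.

Let $\phi_>$ be the restriction of $\phi$ to $x>0$, and put $h=\phi_>-K*\phi_>$. For $x<0$, $h$ is just the tail of $-K*\phi_>$. For $x>0$, it consists of the terms $\alpha_i\phi_i/(\kappa\cosh u)$ and the integral over the rest of the path. In both regions $|h|\le Ce^{-|x|/2}\|\phi\|$.

We solve for $\phi_>$ by applying Eq. (7) to $\hat F=\Lambda^{-1}-1$. For $x>0$ this gives

$$\phi=\mathbf w\,(Ae^{is_0x}+Be^{-is_0x})+O(e^{-\delta x}\|\phi\|),\tag{8}$$

where $A$ and $B$ are fixed multiples of $\mathbf w\cdot\hat h(\pm s_0)$. The bent and reflected parts of the path contribute $O(|\kappa|^{1-2\delta}\|\phi\|)$ to $\hat h(\pm s_0)$. Therefore

$$(A,B)=\mathcal A[\phi]+O(|\kappa|^{1/2}\|\phi\|),\tag{9}$$

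where the bounded linear map $\mathcal A$ is independent of $\kappa$ and is exact for Eq. (6). Condition (2) reads $B=-(\kappa_*/2)^{2is_0}A$, and so implies $|B|\le|A|$.

## III. Termination of the Efimov tower

Suppose that some pair is lossy and at most one pair is resonant. Assume that there is a sequence of trimers with $\kappa\to0$, allowing $\kappa_*$ to vary along it. Normalize each by $\sup|\chi|=1$. We show that this leads to a contradiction.

By Eq. (5), the nonresonant components obey $|\phi_i|\le Ce^{x/2}$. A resonant component obeys the same bound, since Eq. (3) expresses it through the other two. Hence $|\chi|\le Ce^{x/2}$.

At large $x$, Eq. (8) makes $\chi$ periodic up to a uniformly small error. Thus $|\chi|\geq1/2$ somewhere in a fixed bounded interval. The functions $\chi$ are equicontinuous there by Eq. (3), as they are on every bounded interval. A subsequence therefore converges locally uniformly to a *nonzero* bounded solution of Eq. (6).

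The limit is $O(e^{x/2})$ as $x\to-\infty$, and its nonresonant components are $O(e^{3x/2})$. By Eq. (9), it has $|B|\le|A|$.

Multiply Eq. (6) by $\phi^\dagger$, integrate over $x<x_1$, and take the imaginary part. Since $K$ is real, even and symmetric,

$$\sum_i{\rm Im}\,\alpha_i\int_{-\infty}^{x_1}\!dx\,e^{-x}|\phi_i|^2=-{\rm Im}\int_{-\infty}^{x_1}\!dx\int_{x_1}^\infty\!dx'\,\phi^\dagger(x)K(x-x')\phi(x').$$

Letting $x_1\to\infty$ and inserting Eq. (8) yields the flux balance

$$\sum_i{\rm Im}\,\alpha_i\int dx\,e^{-x}|\phi_i|^2=\tfrac12\big(|A|^2-|B|^2\big)\,\mathbf w\cdot\hat K'(s_0)\mathbf w\le0.\tag{10}$$

Thus $\phi_l=0$ for every lossy pair $l$. Since $w_l>0$, we get $A=B=0$, and $\phi$ is square integrable.

Let $i,j$ label the other two pairs. Row $l$ of Eq. (6) gives $\hat\phi_j=-(\hat K_{li}/\hat K_{lj})\hat\phi_i$. Row $i$ then gives

$$\int\frac{ds}{2\pi}\Big(1+\frac{\hat K_{ij}\hat K_{li}}{\hat K_{lj}}\Big)|\hat\phi_i|^2=\alpha_i\int dx\,e^{-x}|\phi_i|^2 .$$

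If pair $i$ is lossy, $\phi_i$ already vanishes. Otherwise $\alpha_i\le0$, and this identity forces $\phi_i=0$. Then $\phi_j=0$ as well, which is the contradiction. We have proved:

**Result 1.** *If some pair is lossy and at most one pair is resonant, there is a $\kappa_0>0$, independent of the three-body parameter $\kappa_*$, such that no trimer has $|\kappa|<\kappa_0$.*

The proof also applies when one pair does not interact. One deletes that channel, so that $\Lambda'$ replaces $\Lambda$, and $\phi_l=0$ directly forces the other component to vanish.

For identical bosons, or Cs-Cs-Li with Cs-Li loss, there is a single scattering length, and scaling gives $\kappa_0=c/|a|$ with $c$ depending only on $\arg a$ and the masses. The truncation found in Ref. [4] is therefore exact. It also holds for the positive-energy trimers of Ref. [6].

## IV. Efimov physics with one lossy pair

We now take $\alpha_1=\alpha_2=0$ and write

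$$a\equiv a_3=-|a|e^{i\beta},\qquad 0\le\beta<\pi .$$

The lossless case is $\beta=0$, while $\beta=\pi/2$ means ${\rm Re}(1/a)=0$. We abbreviate $\psi=\phi_3$, $\chi=\chi_3$ and $\tau=\tau_3$.

### A. Reduction to a single channel

Let $\hat k=(\hat K_{13},\hat K_{23})^T$, and define

$$\hat P=\Lambda'^{-1}\hat k,\qquad \hat G=\hat k^T\hat P,\qquad L=1-\hat G=\frac{\det\Lambda}{\det\Lambda'}.$$

The function $L$ has zeros at $\pm s_0$ and poles at $\pm s_1$.

By Section II B, the first two rows of Eq. (3) have the odd solution

$$(\phi_1,\phi_2)^T=\int_{\mathcal C_\vartheta^+}dv\,[P(u-v)-P(-u-v)]\,\psi(v),$$

where $\mathcal C^+_\vartheta$ is the half $t\ge0$ of the path. For bounded $\psi$ it grows at most linearly.

Any homogeneous solution of such growth can be moved to the real axis, where its Fourier transform is supported at the simple zeros $\pm s_1$. Being odd, it is a multiple of $(1,1)^T\sin s_1u$. The third row therefore becomes

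$$\chi(u)=c\sin s_1u+\int_{\mathcal C_\vartheta^+}dv\,[G(u-v)-G(-u-v)]\,\tau(v)\chi(v),\tag{11}$$

with a constant $c$. We will show that for small $\kappa$ this equation is close to

$$\chi=c\,\sigma+G*(\tau_0\chi),\qquad \sigma=\sin\{s_1[x-\ln(\kappa/2)]\},\qquad\tau_0=\frac1{1+e^{-y}},\tag{12}$$

where $y=x+\ln(-a)$. In both equations we seek the integral term in the space $\mathcal H=L^2(\mathbb R,e^{-2\delta x}dx)$. This covers every bounded solution of Eq. (11).

### B. Zero-energy solution

Write $L=\ell(s)(s^2-s_0^2)/(s^2-s_1^2)$. The factor $\ell$ is positive on the real axis and has no zeros or poles in $\Sigma$. The rational factor has two zeros and two poles, all above the line $\mathbb R-i\delta$. So $L$ has zero winding number on this line, and $\ln L$ can be chosen to decay exponentially at both ends.

For $-1-\delta<{\rm Im}\,s<-\delta$, define

$$N(s)=\exp\Big[\frac1{2i}\int_{\mathbb R-i\delta}ds'\,\ln L(s')\coth\pi(s'-s)\Big].\tag{13}$$

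Both $N$ and $1/N$ are bounded in this strip. The Plemelj formula and the periodicity of $\coth$ give

$$N(s-i)=L(s)N(s)\qquad({\rm Im}\,s=-\delta).\tag{14}$$

Also $N(-s^*)=N(s)^*$. We define two real constants, which depend only on the masses:

$$\nu_j=\arg N(s_j-i)=-\tfrac12{\rm Re}\int_{\mathbb R-i\delta}ds\,\ln L(s)\coth\pi(s-s_j),\qquad j=0,1.\tag{15}$$

We first show that the operator $\chi\mapsto\chi-G*(\tau_0\chi)$ is invertible on $\mathcal H$. With $\psi=\tau_0\chi$, the equation $\chi-G*\psi=g$ reads

$$L(s)\hat\psi(s)-a^{-1}\hat\psi(s-i)=\hat g(s).$$

Substituting $\hat\psi=N\hat\Phi$ turns this into $(1+e^{-y})\Phi=\tilde g$, where $\tilde g$ has Fourier transform $\hat g(s)/N(s-i)$. Because $\beta<\pi$, the modulus of $1+e^{-y}$ is comparable to $1+e^{-x}$. The solution thus exists, is unique, and depends boundedly on $g$.

To solve Eq. (12) explicitly, consider

$$\psi_\pm(x)=\int_{\mathbb R-i\delta}\frac{ds}{2\pi}\,\frac{e^{isy}N(s)}{\sinh\pi(s\mp s_1)},\tag{16}$$

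which converges since $|{\rm Im}\,y|=\beta<\pi$. In $e^{-y}\psi_\pm$ we lower the contour by $i$, crossing one pole at $s=\pm s_1-i$. Equation (14) then gives

$$(1+e^{-y})\psi_\pm-G*\psi_\pm=\frac i\pi\,|N(s_1-i)|\,e^{\pm i(s_1y+\nu_1)}.\tag{17}$$

Introduce the phases

$$\gamma_1(\kappa)=s_1\ln(-a\kappa/2)+\nu_1,\qquad \gamma_0=s_0\ln(-a\kappa_*/2)+\nu_0 .\tag{18}$$

Then $\sigma=\sin(s_1y+\nu_1-\gamma_1)$, so the solution of Eq. (12) has $\psi\propto e^{-i\gamma_1}\psi_+-e^{i\gamma_1}\psi_-$.

Its behavior at large $x$ follows by raising the contour in Eq. (16), with $N(s)=N(s-i)/L(s)$. The poles of $L$ cancel the real poles of $1/\sinh$. Only the poles at $\pm s_0$ remain, and their residues give

$$\psi\propto(e^{-i\gamma_1}-re^{i\gamma_1})\,e^{i(s_0y+\nu_0)}-(e^{i\gamma_1}-re^{-i\gamma_1})\,e^{-i(s_0y+\nu_0)},\tag{19}$$

with a nonzero prefactor independent of $\kappa$, and

$$r=\frac{\sinh\pi(s_0-s_1)}{\sinh\pi(s_0+s_1)}.\tag{20}$$

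Condition (2) requires $\psi\propto\sin(s_0y+\nu_0-\gamma_0)$. Comparison with Eq. (19) gives

$$e^{2i\gamma_1}=Y\equiv\frac{Z+r}{1+rZ},\qquad Z=e^{2i\gamma_0},\qquad |Z|=e^{-2(s_0\beta+\eta_*)}.\tag{21}$$

Equivalently, $\tan\gamma_1=\rho\tan\gamma_0$, where $\rho=(1-r)/(1+r)=\tanh\pi s_1/\tanh\pi s_0$.

### C. Trimer spectrum

It remains to compare the integral operators in Eqs. (11) and (12). Let $t=x-x_0$ and $t'=x'-x_0$ label the output and input points.

For $t,t'\ge T$, the direct terms differ by $G*[(\tau-\tau_0)\chi]$. Convolution with $G$ is bounded on $\mathcal H$, so by Eq. (5) this difference is $O(|\kappa|^{1-\delta})$ in $\mathcal H$, for inputs that are either bounded or in $\mathcal H$.

By Eqs. (5) and (7), all other differences have kernels bounded by

$$C(|\kappa|e^{t'})^\lambda\times\begin{cases}e^{-3\delta\max(t'-t,\,0)},&\min(t,t')<T,\\ e^{-3\delta(t+t')},&\text{otherwise},\end{cases}\tag{22}$$

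for any $0\le\lambda\le1$. We use this bound twice:

- With $\lambda=\delta$, its Hilbert–Schmidt norm on $\mathcal H$ is $O(|\kappa|^\delta)$.
- With $\lambda=2\delta$, it maps bounded functions into $\mathcal H$ with norm $O(|\kappa|^\delta)$. Here the weight $e^{-\delta x}$ costs one factor $|\kappa|^{-\delta}$.

The second estimate handles the source terms $\sin s_1u$ and $\sigma$, which are bounded and agree for $t\geq T$. Both estimates also hold with $P$ in place of $G$.

The operator in Eq. (12) is invertible, so for small $\kappa$ Eq. (11) has exactly one solution for each $c$. For $c=0$ the solution is zero. For $c=1$, all three components $\phi_i$ differ from their zero-energy forms by $O(|\kappa|^\delta)$ in the norm of Section II C. This solution is bounded by Eq. (8), and by Eq. (9) its amplitudes differ from those in Eq. (19) by $O(|\kappa|^\delta)$.

A small $\kappa$ is therefore a trimer if and only if it satisfies an equation of the form

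$$e^{2i\gamma_1(\kappa)}=Y+O(|\kappa|^\delta),\tag{23}$$

where the error is uniform for $|\arg\kappa|<\pi/2$. The error is also analytic in $\kappa$. To see this, note that one fixed path serves for all nearby $\kappa$, that Eq. (11) depends analytically on $\kappa$ along it, and that moving the path changes neither $c$ nor the amplitudes.

The roots of $e^{2i\gamma_1}=Y$ are $\kappa_\infty e^{-n\pi/s_1}$, with

$$\kappa_\infty=-\frac2a\,e^{-\nu_1/s_1}\,Y^{1/(2is_1)},\qquad \vartheta_\infty\equiv\arg\kappa_\infty=-\frac{\ln|Y|}{2s_1}-\beta .\tag{24}$$

As $|a|$ varies at fixed $\beta$, $Z$ runs around a circle of radius $X=|Z|$, and $|Y|$ sweeps the interval

$$\frac{|X-r|}{1-rX}\le|Y|\le\frac{X+r}{1+rX}.\tag{25}$$

At the upper end, $\tanh s_1(\beta+\vartheta_\infty)=\rho\tanh(s_0\beta+\eta_*)$. The ratio $\tanh s_0\beta/\tanh s_1\beta$ decreases with $\beta$ and equals $1/\rho$ at $\beta=\pi$. Hence $\vartheta_\infty\ge0$, with strict inequality for a lossy pair. This is a useful check, since dissipation requires ${\rm Im}\,E\le0$ and any larger value of $r$ would violate it near $\beta=\pi$.

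If $\vartheta_\infty<\pi/2$, Rouché's theorem in the variable $\ln\kappa$ places exactly one solution of Eq. (23) near each small root. Away from the roots, $|e^{2i\gamma_1}-Y|$ is bounded below, so there are no other small solutions. If $\vartheta_\infty>\pi/2$, then $|e^{2i\gamma_1}|\ge e^{-s_1(2\beta+\pi)}>|Y|$, and there are none at all. We have proved:

**Result 2.** *Let two pairs be resonant and let the third have scattering length $a$.*

*(i) If $\vartheta_\infty<\pi/2$, there are infinitely many trimers. All sufficiently shallow ones are given by*

$$E_n=-\frac{\kappa_\infty^2}{2\mu_3}\,e^{-2\pi n/s_1}\Big[1+O(e^{-\pi\delta n/s_1})\Big],\tag{26}$$

*with $\kappa_\infty$ determined by Eqs. (15), (18), (20), (21) and (24).*

*(ii) If $\vartheta_\infty>\pi/2$, including the case $Y=0$, there are no trimers in a neighborhood of the threshold.*

In case (i), discrete scaling holds asymptotically at *fixed* dissipation, and the whole tower is rotated by the angle $2\vartheta_\infty$. For $m_1=m_2$ the solution is symmetric in particles 1 and 2, so the result also describes two identical bosons and a third atom.

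### D. Phase diagram

We take $\eta_*=0$ except in the last paragraph. All numbers below come from evaluating the closed expressions above.

**Survival under arbitrary loss.** For $X>r$, the largest angle $\vartheta_{\max}(\beta)$ comes from the lower end of Eq. (25):

$$\tanh s_1(\beta+\vartheta_{\max})=\frac{\tanh s_0\beta}{\rho},\qquad \frac{d\vartheta_{\max}}{d\beta}=\frac{s_0}{s_1}\Big[\frac{X}{X-r}+\frac{rX}{1-rX}\Big]-1>0 .$$

It diverges if $X$ reaches $r$. It is therefore enough to test the limit $\beta\to\pi$. The infinite tower exists for *every* lossy $a$ if and only if

$$\tanh^2\pi s_0\le\tanh\pi s_1\,\tanh\frac{3\pi s_1}{2}.\tag{27}$$

This condition involves only the masses. For two bosons and a third atom, with loss between the bosons, it gives:

| $m_1/m_3$ | $s_0$ | $s_1$ | Survives all loss? |
|---|---|---|---|
| 1 | 1.006 | 0.414 | no |
| 7 | 1.311 | 1.170 | no |
| 9 | 1.417 | 1.314 | yes |
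| 133/6 | 2.006 | 1.986 | yes |

For Cs-Cs-Li, $\vartheta_{\max}(\pi)\approx0.07$. The ratio $|{\rm Im}\,E_n/{\rm Re}\,E_n|$ of the shallow trimers thus stays below about $0.14$ for any Cs-Cs loss. By Result 1, in contrast, any Cs-Li loss terminates the tower.

**Disappearance and revival.** For equal masses, $r\approx0.0725$. On the line ${\rm Re}(1/a)=0$ we have $X=e^{-\pi s_0}\approx0.0424$, so $|Y|$ oscillates between $0.030$ and $0.115$. The tower exists when $|Y|>e^{-2\pi s_1}\approx0.0743$.

As the molecular decay rate grows, the entire shallow tower therefore dissolves and re-forms periodically. The period is a factor $e^{\pi/s_0}\approx22.7$ in the decay rate, and the tower is absent during about 42% of each logarithmic period.

**Level pumping.** The function $Y$ vanishes at a geometric sequence of complex scattering lengths, where $Z=-r$. A loop around one of them multiplies $\kappa_\infty$ by $e^{\pm\pi/s_1}$. If $\vartheta_\infty<\pi/2$ along the loop, every sufficiently shallow trimer stays normalizable and returns as its neighbor.

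Such loops exist for equal masses. Take the rectangle in the $(\ln|a|,\beta)$ plane bounded by $\beta=0$, by a line just below $\beta=\pi$, and by two consecutive lines on which $Z>0$. It encloses one zero. On the first two edges $\vartheta_\infty<0.1$. On the other two, Eq. (25) gives $\vartheta_\infty\le\min(1.44\beta,\,2.62-\beta)<\pi/2$ for $\beta\le\pi/2$, and $\vartheta_\infty<\pi-\beta$ beyond.

**Protection from three-body loss.** For complete short-distance absorption, $\eta_*\to\infty$, we have $Y=r$ and

$$\vartheta_\infty=\frac{\ln(1/r)}{2s_1}-\beta .$$

For equal masses this is $3.17-\beta$. There is then no tower at real negative $a$, but an infinite tower appears at complex $a$ once $\beta\gtrsim1.60$.

## V. Summary and discussion

We have classified the Efimov effect under two-body dissipation for arbitrary masses. When at most one pair is resonant, loss opens a gap at threshold. This turns the approximate and numerical findings of Refs. [4,6] into an exact statement that covers all complex energies. When two pairs are resonant, the shallow spectrum is given by Eq. (26), and the tower exists or not according to whether $\vartheta_\infty$ lies below or above $\pi/2$. Suppression of the trimers is thus not a general effect of two-body loss. It depends on which pair decays.

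The results concern the zero-range model at zero total angular momentum and, as in Ref. [4], neglect the effective range. We have not treated lossless pairs with a shallow dimer, or the boundary $\vartheta_\infty=\pi/2$ itself. The proof of Result 1 does not give the size of the gap. A natural setting for testing Result 2 is a Li-Cs mixture at an interspecies resonance, with a lossy Feshbach resonance applied to the Cs-Cs pair.
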